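# Abelian automorphism groups of 3-folds of general type: the best linear bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best constant in the linear bound for abelian automorphism groups of smooth minimal 3-folds of general type over $\mathbb C$, and likewise for surfaces. No restriction is placed on the numerical invariants.

**Theorem 4.0.** Let $X$ be a projective 3-fold of general type with $K_X$ nef, which is smooth or has Gorenstein canonical singularities. Then every abelian subgroup $G\subset\operatorname{Bir}(X)$ satisfies
$$\#G\le 1000\,K_X^3 .$$

**Theorem 5.1.** Let $S$ be a minimal surface of general type. Then every abelian subgroup $G\subset \operatorname{Aut}(S)$ satisfies
$$\#G\le 100\,K_S^2 .$$

Both bounds are attained by smooth varieties with ample canonical divisor.

## Introduction

Let $V$ be a smooth projective variety of general type with $K_V$ nef, and let $G$ be an abelian group of automorphisms of $V$. For a curve of genus $g$ one has $\#G\le 4g+4$ [Mac]. Hence $\#G\le 6\deg K_V$, and equality occurs in genus 2. For surfaces, Xiao [X1] proved $\#G\le 52K^2+32$ when $K^2\ge140$. Cai [Ca] improved this and gave estimates for small invariants, which amount to $\#G\le 270K^2$ for all surfaces. His main result concerns dimension three.

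*Cai's theorem. There is a constant $c$ such that $\#G\le cK_V^3$ for all such 3-folds $V$.*

In arbitrary dimension, Catanese and Schneider [CS] gave a polynomial bound and Xiao [X2] a linear one. Hacon, McKernan and Xu [HMX] bounded the whole birational automorphism group linearly in the volume, with an unspecified constant. Zhang [Z] obtained an explicit linear bound for a class of irregular 3-folds.

Sharp bounds are more recent. Lü and Tan proved $\#G\le 12.5K^2+100$ for surfaces with $p_g>6$ (see [HL, §1.1]). The result closest to ours is the following [HL].

*Hu and Liu's theorem. If $X$ is a minimal 3-fold on the Noether line $K^3=\frac43p_g-\frac{10}3$, then $\#G\le \frac{1225}{4}K^3+\frac{3675}{2}$, and this bound is attained.*

For arbitrary minimal 3-folds, Hu and Liu make Xiao's argument explicit and obtain a constant which they describe as unrealistically large.

Here we show that the smallest constant in Cai's theorem is $c=1000$.

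*Theorem 4.0. If $X$ is a projective 3-fold with Gorenstein canonical singularities and $K_X$ is nef and big, then $\#G\le1000K_X^3$ for every abelian $G\subset\operatorname{Bir}(X)$.*

*Theorem 5.1. If $S$ is a minimal surface of general type, then $\#G\le100K_S^2$ for every abelian $G\subset\operatorname{Aut}(S)$.*

The examples in §6 show that both constants are attained and that the Gorenstein hypothesis cannot be dropped. We do not classify the cases of equality.

We start from an observation of Xiao [X1], also used in [Ca]: two pluricanonical semi-invariants of the same degree and character give a $G$-invariant function. If $n=\dim X$ independent functions arise in this way in degrees at most $r$, then $\#G\le r^nK^n$. If they do not, we construct an operator on the canonical ring which satisfies the Leibniz rule up to degree $r$ but does not come from a vector field. For regular 3-folds we show, by an argument which no longer involves $G$, that no such operator exists when $r=10$.

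The division into cases according to the canonical map follows the study of pluricanonical systems in [CCZ]. The normal form in Proposition 3.2 is due to Coughlan and Pignatelli [CP]. For irregular 3-folds we use the Albanese map as in [Z], together with Pardini's covering trick [Pa] and the idea of the eventual map [BPS].

# Chapter I. Abelian automorphism groups of 3-folds: the best constant

## §1. Preliminaries

Passing to the canonical model preserves $K^n$ and the Gorenstein property, and turns $\operatorname{Bir}$ into the finite group $\operatorname{Aut}$. So from now on **$X$ is a projective $n$-fold with Gorenstein canonical singularities and $K=K_X$ is ample.**

Let $R=\bigoplus R_m$ be the canonical ring, $P_m=\dim R_m$, and $\Phi_m$ the $m$-canonical map. Linear equivalence is denoted by $\sim$.

We let $\pi:X'\to X$ be a resolution on which the linear systems under discussion have free moving parts. It is taken equivariant when these systems are $\operatorname{Aut}(X)$-stable. Put
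$$L=\pi^*K,\qquad K'=K_{X'}=L+E_\pi,\qquad E_\pi\ge0 .$$
Then $R_m=H^0(mL)=H^0(K'+(m-1)L)$. For a 3-fold we write $v=K^3$ and $\chi=\chi(\omega_X)$.

**Fact 1.1** (Riemann–Roch and [Mi]). *If $n=3$, then $\chi\ge1$. For $m\ge2$ the higher cohomology of $mK$ vanishes and*
$$P_m=\tfrac1{12}m(m-1)(2m-1)v+(2m-1)\chi .$$
*In particular $v$ is even. If $q=0$, then $p_g=\chi+1+h^2(\mathcal O_X)\ge2$.*

**Fact 1.2** ([Mu, Theorem 6]). *Let $A,B$ be line bundles on a smooth curve of genus $g$ with $\deg A\ge2g+1$ and $\deg B\ge2g$. Then $H^0(A)\otimes H^0(B)\to H^0(A\otimes B)$ is onto.*

A surface with $(K^2,p_g)=(i,j)$ is called an $(i,j)$-surface.

**Fact 1.3.** *Let $S$ be the canonical model of a surface of general type.*

1. *If $p_g\ge1$, then $|2K_S|$ is base point free* [Ci, Theorem 3.1]. *If moreover $S$ is not a $(1,2)$-surface, then $\Phi_4$ is birational* [Bo].
2. *A $(1,2)$-surface is a hypersurface of degree $10$ in $\mathbb P(1,1,2,5)$* (see [CP]). *A $(1,1)$-surface is a complete intersection of type $(6,6)$ in $\mathbb P(1,2,2,3,3)$* [Cat]. *These equations present the canonical rings.*
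3. *Unless $S$ is a $(1,2)$-surface, every moving curve $C$ has $K_S\cdot C\ge2$* [CC, §2.3].

**Fact 1.4** ([Re, Theorem 1], applied to $2L$). *Let $L$ be a nef divisor on a smooth surface $S$ with $L^2\ge3$. If $|K_S+2L|$ is not birational, then a very general point lies on an irreducible curve $C$ with $L\cdot C=1$.*

**Lemma 1.5.** *Let $L$ be a nef and big divisor on a smooth surface $S$. Let $C$ be a smooth irreducible curve with $C^2\ge0$, and put $\xi=L\cdot C$. Suppose $jL-C$ is big, with Zariski decomposition $P+N$.*

1. *The map $H^0(K_S+jL-\lfloor N\rfloor)\to H^0(K_C+\lceil P\rceil|_C)$ is onto, and $\lceil P\rceil\cdot C\ge P\cdot C$.*
2. *If $P\cdot C\le j\xi/2$, then $L^2\le2\xi/j$. If the first inequality is strict, so is the second.*

*Proof.* The curve $C$ is not in the support of $N$, and $H^1(K_S+\lceil P\rceil)=0$ by the vanishing theorem for $\mathbb Q$-divisors on surfaces [Sa]. This gives (1).

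For (2), let $\tau$ be the largest $t$ for which $L-tC$ is pseudo-effective. Let $b(t)$ be the degree on $C$ of the positive part of $L-tC$. By [LM, Theorem 6.4], $b$ is concave on $[0,\tau]$ and $L^2=2\int_0^\tau b$. Also $0\le b\le\xi=b(0)$.

The hypothesis says $b(1/j)\le\xi/2$, so $\tau\le2/j$. Extend $b$ by zero. Then
$$b(1/j-u)+b(1/j+u)\le\xi\qquad(0\le u\le1/j).$$
This follows from concavity if $1/j+u\le\tau$, and from $b\le\xi$ otherwise. It is strict for small $u$ when $b(1/j)<\xi/2$. Integrating gives (2). ∎

## §2. Truncated derivations: some technical lemmas

**Definition 2.1.** Let $x\in X$, and choose a point $p$ of the cone $\operatorname{Spec}R$ above $x$. An *$r$-derivation at $x$* is a linear form $\epsilon$ on $\bigoplus_{m\le r}R_m$ such that
$$\epsilon(uu')=u(p)\epsilon(u')+u'(p)\epsilon(u)$$
for homogeneous $u,u'$ with $\deg u+\deg u'\le r$. Tangent vectors to the cone at $p$ are examples, and we call them simply *tangent vectors*. The choice of $p$ does not matter, because of the $\mathbb C^*$-action.

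We say that $X$ has *property $(T_r)$* if, for some $m\le r$, there is a subspace $U\subset R_m$ such that:

- $U$ is $\operatorname{Aut}(X)$-stable and defines a birational map;
- for $x$ in a Zariski dense subset of $X$, every $r$-derivation at $x$ agrees on $U$ with a tangent vector.

**Proposition 2.2.** *If $X$ has property $(T_r)$, then $\#G\le r^nK^n$ for every abelian $G\subset\operatorname{Aut}(X)$.*

*Proof.* Consider the ratios of two semi-invariants having the same character and the same degree $\le r$. Let $k_0\subset\mathbb C(X)^G$ be the field they generate. We claim that $k_0$ has transcendence degree $n$.

Suppose not, and take a basis $u_0,\dots,u_N$ of $U$ consisting of semi-invariants. Some ratio, say $u_1/u_0$, is transcendental over $k_0$. Hence there is a homomorphism
$$\lambda:\operatorname{Frac}(R)^*/k_0^*\to\mathbb Q\quad\text{with}\quad\lambda(u_1)\ne\lambda(u_0).$$
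In each degree $\le r$, the function $\lambda$ is constant on the nonzero elements of each eigenspace. So the rule $\partial u=\lambda(u)u$ for semi-invariants defines a linear operator, which satisfies the Leibniz rule up to degree $r$. Thus $u\mapsto(\partial u)(p)$ is an $r$-derivation at every point.

Let $\Psi(T_0,\dots,T_N)$ be a homogeneous relation among the $u_i$. By $(T_r)$, the polynomial $\sum\lambda(u_i)T_i\,\partial\Psi/\partial T_i$ is again a relation. Therefore the image of $X$ under $U$ is preserved by a one-parameter group with weights proportional to the $\lambda(u_i)$. This group acts nontrivially, which contradicts the finiteness of $\operatorname{Bir}(X)$. The claim follows.

Now choose $n$ algebraically independent ratios as above. They give a generically finite $G$-invariant map $X'\to(\mathbb P^1)^n$, whose degree is at least $\#G$. The fibre classes $N_i$ of the $n$ projections are nef, and each $rL-N_i$ is pseudo-effective. Hence $\#G\le N_1\cdots N_n\le r^nL^n$. ∎

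**Lemma 2.3.** *If $R$ is presented by generators and relations of degree $\le r$, then every $r$-derivation is the restriction of a tangent vector.*

*Proof.* The values of $\epsilon$ on the generators define a tangent vector to the ambient affine space. By the Leibniz rule it agrees with $\epsilon$ on polynomials of degree $\le r$. In particular it kills the relations. ∎

**Lemma 2.4.** *Let $\sigma_1,\dots,\sigma_{n-1}\in R$ be homogeneous of degree $\le r$. Suppose that they cut out a curve transversally near a smooth point $x$. Let $C_0$ be the normalization of the component through $x$, and let $g$ be its genus. Let $U\subset R_m$ and $U'\subset R_{r-m}$ be subspaces such that:*

*(a) up to fixed divisors not containing $x$, they restrict on $C_0$ to complete linear systems of degree $\ge2g+1$, one of which has degree $\ge2g+2$;*

*(b) every element of the span $UU'$ which vanishes on $C_0$ lies in the ideal $(\sigma_1,\dots,\sigma_{n-1})$.*

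*Then every $r$-derivation $\epsilon$ at $x$ agrees on $U'$ with a tangent vector.*

*Proof.* After subtracting a tangent vector we may assume $\epsilon(\sigma_i)=0$ for all $i$. Then $\epsilon$ kills the ideal $(\sigma_1,\dots,\sigma_{n-1})$ in degrees $\le r$.

Take $u\in U$ with $u(p)\neq0$, and let $w\in U'$ vanish to order at least two at $x$ along $C_0$. Apply Fact 1.2 to the two line bundles of (a), each twisted by $-x$. We get $uw=\sum a_ib_i$ on $C_0$, where all $a_i\in U$ and $b_i\in U'$ vanish at $x$. By (b), $\epsilon(uw)=\sum\epsilon(a_ib_i)=0$. Hence $\epsilon(w)=0$.

So $\epsilon|_{U'}$ depends only on first jets along $C_0$ at $x$. Every linear form on these jets is given by a tangent vector to the cone over the curve. ∎

We obtain the curves as follows. Let $\Lambda_i\subset|e_iK|$, for $1\le i\le n-1$, be linear systems, and put $e=\sum e_i$. Write $e_iL\sim M_i+Z_i$, with $M_i$ the moving part and $Z_i$ the fixed part.

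Take general members $\sigma_i$ of the $\Lambda_i$, and let $C\subset X'$ be the intersection of their moving parts. We assume that $C$ is nonempty. It is then a smooth curve, possibly disconnected. Since the incidence variety is irreducible, its components belong to a single family which covers $X'$.

Let $C_0$ be a component of $C$. Put $g=g(C_0)\ge2$ and $\xi=L\cdot C_0$. For $m=e+1+j$ with $j\ge1$, define
$$I_m=H^0\Big(K'+jL+\sum M_i\Big)\subset R_m ,$$
where the inclusion is given by $\sum Z_i$. Note that $I_mR_{m'}\subset I_{m+m'}$.

**Lemma 2.5.** *The restriction $I_m\to H^0(C,K_C+jL|_C)$ is onto, and its kernel lies in $(\sigma_1,\dots,\sigma_{n-1})$. Moreover $2g-2\le(e+1)\xi$.*

*Proof.* Twist the Koszul resolution of $\mathcal O_C$ by $K'+jL+\sum M_i$. By Kawamata–Viehweg vanishing its terms have no higher cohomology, so it stays exact on global sections. This gives the first two assertions. For large $j$, comparing degrees on $C_0$ gives $2g-2+j\xi\le m\xi$, which is the last one. ∎

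Let $I_m^0\subset I_m$ be the subspace of sections vanishing on $C\setminus C_0$. By Lemma 2.5:

> **(2.5.1)** The space $U=I_m^0$ restricts onto $H^0(K_{C_0}+jL|_{C_0})$, and it satisfies condition (b) of Lemma 2.4 for every $U'\subset R_{r-m}$.

**Proposition 2.6.** *Suppose that the $\Lambda_i$ are complete, $m=e+1+j$, and $R_{j+1}\ne0$. If $j\xi\ge3$, then $I_m$ is $\operatorname{Aut}(X)$-stable and defines a birational map. If $j\xi\ge4$, then $X$ has property $(T_{2m})$.*

*Proof.* Stability is clear. The space $I_m$ contains the product of the $H^0(M_i)$ with a nonzero section of $K'+jL$. So two general points with the same image under $I_m$ have the same image under every $\Lambda_i$, and hence lie on a common general curve $C$. Since $I_m$ embeds $C$ when $j\xi\ge3$, the two points coincide.

If $j\xi\ge4$, apply Lemma 2.4 with $U=I_m^0$ and $U'=I_m$ at a general point of $C_0$. ∎

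**Corollary 2.7.** *If $\Phi_1$ is generically finite, then $X$ has property $(T_{2n+4})$.*

*Proof.* Take $\Lambda_i=|K|$ and $j=2$. Since $X$ is not rational, $\xi\ge M_1^n\ge2$. ∎

## §3. Pencils on regular 3-folds

In this section $n=3$ and $q=0$. A *pencil* is a fibration $f:X'\to\mathbb P^1$ with connected general fibre $F$. Put
$$a=L^2\cdot F\ge1,\qquad \ell=E_\pi\cdot L\cdot F\ge0 .$$
Let $X^+$ be the normalization of the graph of $X\dashrightarrow\mathbb P^1$.

**Lemma 3.1.** *If $\ell>0$, then $\ell\ge2$ and $a^2\ge2v$. If $\ell=0$, then $X^+\to X$ is crepant. In that case $X^+$ is Gorenstein canonical, and its canonical divisor is nef, big, and ample over $\mathbb P^1$.*

*Proof.* The number $\ell=K_F\cdot L|_F-(L|_F)^2$ is even.

Let $T\in|mK|$ be general with $m\gg0$. It has Du Val singularities. Its preimage $T'\subset X'$ is obtained from its minimal resolution by blow-ups, with total exceptional classes $\mathcal E_i$. We have $E_\pi|_{T'}=\sum\mathcal E_i$. Write $F|_{T'}=D-\sum\mu_i\mathcal E_i$, with $D$ pulled back from the minimal resolution. Since $F^2=0$, the Hodge index theorem gives
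$$m\ell=\sum\mu_i\le\sum\mu_i^2=D^2\le\frac{(ma)^2}{mv}.$$
Thus $a^2\ge\ell v$, which proves the first assertion.

An exceptional divisor of $X^+\to X$ is finite over $\Gamma\times\mathbb P^1$ for some curve $\Gamma\subset X$. Its intersection number with $L\cdot F$ is therefore positive. If $\ell=0$, its discrepancy must be zero. Finally, the fibres of $X^+\to\mathbb P^1$ are finite over $X$, which gives relative ampleness. ∎

**Proposition 3.2.** *Suppose $\ell=0$ and $H^0(L-F)\ne0$. If $F$ is a $(1,2)$-surface, or if $|K|$ is composed with the pencil, then $X$ has property $(T_{10})$.*

*Proof.* We work on $X^+$, where $F$ is a canonical surface with $K_F=L|_F$. Let $R(F)$ be its canonical ring. Take $0\ne\zeta\in H^0(L-F)$ and a basis $t_0,t_1$ of $H^0(F)$ such that $t_1$ defines $F$. Put $s=t_0\zeta$ and $\sigma_1=t_1\zeta$, both in $R_1$.

Let $\epsilon$ be a $10$-derivation at a general point of $F$. We may assume $s(p)=1$ and, after subtracting a tangent vector, $\epsilon(s)=\epsilon(\sigma_1)=0$. If $u=t_1u'$, then $su=\sigma_1\cdot t_0u'$. Hence
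$$\epsilon(u)=0\quad\text{for all }u\in R_m\text{ with }m\le9\text{ and }u|_F=0. \tag{3.2.1}$$

*Case 1: $F$ is a $(1,2)$-surface.* Every fibre $F_t$ is Gorenstein and has $L^2\cdot F_t=1$, so it is integral. The sheaves $R^if_*\mathcal O(mL)$ vanish for $i>0$ and $m\ge2$. For $m=1$ they are locally free [Ko], and $R^1f_*\mathcal O(L)=0$ because $q(F)=0$. By base change and duality, $H^1(F_t,mL)=0$ for all $m$. So $R(F_t)$ is Cohen–Macaulay, with the same Hilbert series as $R(F)$.

The elements of a basis $x_1,x_2$ of $R_1(F_t)$ cut out distinct integral curves of degree one. These meet in one reduced point. Therefore $R(F_t)/(x_1,x_2)$ is a graded subring of $\mathbb C[\tau]$, and its Hilbert series shows that it is $\mathbb C[\tau^2,\tau^5]$.

It follows that the algebra $\mathcal R=\bigoplus f_*\mathcal O(mL)$ is locally generated by $x_1,x_2,y,z$ of degrees $1,1,2,5$, with one relation. After completing the square and removing the $y^4$ term, the relation reads
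$$cz^2=y^5+\sum_{i\le3}c_i(x_1,x_2)\,y^i,\qquad c\text{ a unit}.$$
In this form $y$ and $z$ are unique up to units. So they span global line subbundles $\mathcal Y\subset\mathcal R_2$ and $\mathcal Z\subset\mathcal R_5$, and
$$\mathcal R_m=\bigoplus_{i+2j+5l=m,\ l\le1}\operatorname{Sym}^i\mathcal R_1\otimes\mathcal Y^j\otimes\mathcal Z^l. \tag{3.2.2}$$

Neither $y$ nor $z$ vanishes anywhere on the section $x_1=x_2=0$. Since $L$ is nef, $\mathcal Y$ and $\mathcal Z$ have nonnegative degree. Also $\operatorname{Sym}^2\mathcal R_1$ is a summand of $\mathcal R_2$, and $H^1(\mathcal R_2)\subset H^1(X^+,2L)=0$. So both summands of $\mathcal R_1$ have nonnegative degree.

Now (3.2.2) has two consequences. First, $R_m\to R_m(F)$ is onto for every $m$. Second, $H^0(10L-F)$ is spanned by products $hh'$ with $h\in H^0(iL-F)$, $h'\in R_{10-i}$ and $i\le5$. Applying (3.2.1) to $t_1h$, we see that (3.2.1) holds for $m=10$ too.

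Thus $\epsilon$ descends to a $10$-derivation of $R(F)$. It is a tangent vector by Lemma 2.3. As $R_5$ defines a birational map, $(T_{10})$ holds.

In the remaining cases $|L|=|kF|+Z$ with $Z$ fixed, $p_g(F)\ge1$, and $F$ is not a $(1,2)$-surface. Define
$$J'_m=\zeta\cdot H^0((m-1)L+F)\ \subset\ J_m=Z\cdot H^0((m-1)L+kF)\ \subset\ R_m .$$
For $m\ge3$ we have $H^1((m-1)L)=0$, so both spaces restrict onto $s\cdot R_{m-1}(F)$. The space $J_5$ is $\operatorname{Aut}(X)$-stable. It separates the fibres, so by Fact 1.3(1) it defines a birational map. It remains to show that $\epsilon$ agrees on $J_5$ with a tangent vector.

*Case 2: $F$ is a $(1,1)$-surface.* Let $w\in R_m(F)$ with $m\le6$. Choose $u\in R_{m+1}$ with $u|_F=sw$; for $m\le1$ a multiple of $s^{m+1}$ will do. Put $\epsilon_F(w)=\epsilon(u)$. This is well defined by (3.2.1).

If $u,u',u''$ correspond to $w,w',ww'$, then $uu'-su''$ has degree $\le8$ and vanishes on $F$. So $\epsilon_F$ is a $6$-derivation. By Fact 1.3(2) and Lemma 2.3 it is a tangent vector $\tau$, and $\tau(s)=\epsilon(s^2)=0$. For $u\in J_5$ we get $\epsilon(u)=\tau(w)=\tau(sw)=\tau(u)$.

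*Case 3: $K_F^2\ge2$.* By Fact 1.3(1), a general $\bar\sigma\in R_2(F)$ defines a smooth irreducible curve $C_0$. We take our point general on $C_0$. Choose $\sigma_2\in J'_3$ with $\sigma_2|_F=s\bar\sigma$. We check the hypotheses of Lemma 2.4 for $U=J'_5$ and $U'=J_5$.

Since $H^1(2K_F)=0$, both spaces restrict onto $s\cdot H^0(K_{C_0}+K_F|_{C_0})$. As $K_F\cdot C_0\ge4$, condition (a) holds.

Let $u\in UU'$ vanish on $C_0$. Then $u|_F=s^2\bar\sigma w$ with $w\in R_6(F)$. Lift $sw$ to $u_2\in J_7$. The element $u-\sigma_2u_2$ is divisible by $\zeta$ and vanishes on $F$, so it is divisible by $\sigma_1$. This is condition (b). ∎

**Lemma 3.3.** *Suppose that $\dim\Phi_2(X)\ge2$, and that $X'$ is fibred over a surface with general fibre $C$ of genus $2$ and $L\cdot C=1$. Then $3v\le4\chi-6$.*

*Proof.* Take $0\neq s\in R_1$, and let $x$ be its unique zero on $C$. We first show that $K_C\sim2x$. If $\Phi_2$ is nonconstant on $C$, this holds because $h^0(2x)=2$. Otherwise $C$ is a component of a general fibre of $\Phi_2$. Every exceptional divisor meeting $C$ then lies over the base locus of $|2K|$, hence over $s=0$. So $E_\pi|_C$ is supported at $x$, and $K_C\sim(L+E_\pi)|_C\sim2x$.

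The hyperelliptic involutions of the fibres define $\iota\in\operatorname{Aut}(X)$. Since $\bar X=X/\iota$ is uniruled, $\iota$ acts by $-1$ on $R_1$. The functions in $H^0(C,4x)$ are $\iota$-invariant. Hence $\iota$ acts by $(-1)^m$ on $R_m$ for $m\le4$.

The bundle $\mathcal O(2K)$ descends to a line bundle $A$ on $\bar X$, with $A^3=4v$. The cubic polynomial $\chi(\bar X,mA)$ takes the values
$$P_4,\quad P_2,\quad\chi(\mathcal O_{\bar X}),\quad0\qquad\text{at}\qquad m=2,\ 1,\ 0,\ -1 .$$
The last value follows by Serre duality, as $R_3$ has no invariants. Also $\chi(\mathcal O_{\bar X})\ge1$, because $h^1(\mathcal O_{\bar X})=h^3(\mathcal O_{\bar X})=0$. Taking the third difference and using Fact 1.1,
$$4v=P_4-3P_2+3\chi(\mathcal O_{\bar X})\ge\tfrac{11}2v-2\chi+3. \qquad∎$$

**Proposition 3.4.** *If $|K|$ is composed with a pencil with $\ell>0$, then $X$ has property $(T_{10})$.*

*Proof.* The moving part of $|L|$ is $M_1\sim kF$, where $k=p_g-1\ge\chi$. From $v\ge ka$ and $a^2\ge2v$ we get
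$$a\ge2k,\qquad v\ge2k^2 .$$
The system $|2K|$ is not composed with the pencil. If it were, we would have
$$2v\ge(P_2-1)a\ge(v/2+2)\sqrt{2v}\ge2\sqrt2\,v.$$
By Kawamata–Viehweg vanishing,
$$H^0(K'+jL+M_1)\to H^0(K_F+jL|_F)\quad\text{is onto for }j\ge1. \tag{3.4.1}$$
In what follows, intersection numbers of curves are computed on $F$.

*Claim. $X$ is not birationally fibred by curves $C$ which lie in the fibres of $f$ and have $L\cdot C=1$.*

*Proof of the claim.* Such a curve has $C^2=0$. Since $a\ge2$, the divisor $L-C$ is pseudo-effective. So the positive part of $3L-C$ has degree at least $2$ on $C$. By Lemma 1.5(1) and (3.4.1), $R_5|_C$ contains a system with moving part of degree at least $2g(C)$. Thus $2g(C)\le5$, and $g(C)=2$. Lemma 3.3 now gives $6k^2\le3v\le4k-6$, which is absurd. ∎

Apply the construction of §2 to $\Lambda_1=|K|$ and $\Lambda_2=|2K|$, so that $e=3$. We may assume $C_0\subset F$. If $\xi=1$, the Hodge index theorem gives $C_0^2=0$, and the Stein factorization of $\Phi_2$ contradicts the claim. If $\xi\ge4$, Proposition 2.6 applies with $j=1$. Three cases remain.

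*Case 1: $\xi=3$.* On $F$, the divisor $3L-C_0-Z_2$ is nef and big. So $3L-C_0$ is big, and its Zariski decomposition $P+N$ has $N\le Z_2|_F$. If $P\cdot C_0\le3$, Lemma 1.5(2) gives $a<2$. Hence $P\cdot C_0>3$.

Let $U'\subset H^0(K'+3L+M_1)\subset R_5$ be the preimage of $H^0(K_F+3L-\lfloor N\rfloor)$. It contains $I_5$. By Lemma 1.5(1) it restricts on $C_0$ to a complete system of degree $\ge2g+2$. The space $U=I^0_5$ restricts to a complete system of degree $2g+1$.

By (2.5.1) and Lemma 2.4, every $10$-derivation at a general point of $C_0$ agrees on $I_5$ with a tangent vector. By Proposition 2.6, $I_5$ is stable and defines a birational map.

*Case 2: $\xi=2$ and $a\ge3$.* The divisor $2L-C_0$ on $F$ has positive square and positive degree, so it is big. By Lemma 1.5(2), its positive part has degree $>2$ on $C_0$.

Take the stable subspace $U'=H^0(K'+2L+M_1)\subset R_4$. Its restriction to $C_0$ lies in a line bundle of degree $\le2g+2$ and contains a complete system of degree $\ge2g+1$. So, up to a fixed divisor, this restriction is complete of degree $2g+1$ or $2g+2$. The space $U=I_6^0$ restricts to a complete system of degree $2g+2$. Thus Lemma 2.4 applies with $r=10$.

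It remains to see that $U'$ defines a birational map. It separates the fibres of $f$. If $|K_F+2L|$ were not birational, Fact 1.4 would give a curve $C'\subset F$ with $L\cdot C'=1$ through a very general point. This curve is unique: a second one $C''$ would give
$$4=(L\cdot(C'+C''))^2\ge a(C'+C'')^2\ge2a.$$
These curves would therefore fibre $X$ birationally, contrary to the claim.

*Case 3: $\xi=2$ and $a=2$.* Here $v=2$, $k=\chi=1$ and $h^2(\mathcal O_X)=0$. Thus $H^1(mK)=H^2(mK)=0$ for all $m$, and $R$ is a Gorenstein ring.

Since $a=v$, the system $|K|$ has no fixed component on $X$. A basis $s_0,s_1$ of $R_1$ cuts out a Gorenstein curve $\Gamma\subset X$ with $K\cdot\Gamma=2$ and $\omega_\Gamma=\mathcal O(3K)$. The ring $R/(s_0,s_1)=\bigoplus H^0(\Gamma,mK)$ has Hilbert function
$$1,\ 0,\ 1,\ 4,\ 5,\ 7,\ 9,\ 11,\ \dots$$
Let $y\in R_2$ generate $H^0(\Gamma,2K)$. We show that $y$ vanishes identically on no component of $\Gamma$. This is clear if $\Gamma$ is integral.

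Suppose $\Gamma$ is a double structure on a curve $\Gamma_0$. A general $S\in|K|$ has $K_S\cdot K=4$, while $K_F\cdot L=a+\ell\ge4$. So the conductor of $S$ is trivial and $S$ is normal. If $y$ vanishes on $\Gamma_0$, it does so to order exactly one on $S$, since $y|_\Gamma\neq0$. Then $L\cdot C=3$, which is not a multiple of $\xi=2$.

Suppose $\Gamma=\Gamma_1\cup\Gamma_2$ and $y|_{\Gamma_2}=0$. Put $H=K|_{\Gamma_1}$, which has degree one. By duality, the ideal of $\Gamma_2$ in $\Gamma$ is $\omega_{\Gamma_1}(-3H)$. It is identified with the ideal $\mathfrak c$ of $\Gamma_1\cap\Gamma_2$ in $\Gamma_1$, so the colength of $\mathfrak c$ is $5-2p_a(\Gamma_1)$. This colength is at most $2$, because $y$ is a nonzero section of $\mathfrak c(2H)$. Hence $p_a(\Gamma_1)=2$ and $\mathfrak c$ is the ideal of a point $x$.

Near $x$ we have $\operatorname{End}(\mathfrak m_x)=\operatorname{End}(\omega_{\Gamma_1})=\mathcal O$, so $x$ is a smooth point of $\Gamma_1$. Thus
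$$\omega_{\Gamma_1}\sim3H-x,\qquad 2H\sim\operatorname{div}(y)=x+x'$$
for a smooth point $x'$. Then $H\sim\omega_{\Gamma_1}-x'$ is effective, say $H\sim x''$.

- If $h^0(2H)=1$, then $2x''=x+x'$, so $H\sim x$.
- If $h^0(2H)\ge2$, then $2H\sim\omega_{\Gamma_1}$, so again $H\sim x$.

In both cases $\mathfrak c(H)$ has a nonzero section, contradicting $H^0(\Gamma,K)=0$.

Therefore $s_0,s_1,y$ is a regular sequence, cutting out a scheme $\Xi$ of length $4$. The quotient ring embeds in $\bigoplus H^0(\Xi,mK)$ and has Hilbert function $1,0,0,4,4,3,4,4,\dots$. Its degree-$3$ part is all of $H^0(\Xi,3K)$, so it contains a nonzero divisor $w$. The Gorenstein ring $R/(s_0,s_1,y,w)$ has Hilbert function
$$1,\ 0,\ 0,\ 3,\ 4,\ 3,\ 0,\ 0,\ 1 .$$
It has ten generators, of degrees $3,4,5$, and multiplication is given by a nondegenerate quadratic form on their span. The relations of such an algebra are generated by quadratic ones, which here have degree $\le10$.

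Lifting this presentation, we find that $R$ has generators of degree $\le5$ and relations of degree $\le10$. Since $R_1\ne0$, the space $R_5$ defines a birational map, and Lemma 2.3 gives $(T_{10})$. ∎

## §4. The best linear bound for 3-folds of general type

**Theorem 4.0.** *Let $X$ be a projective 3-fold with Gorenstein canonical singularities and $K_X$ nef and big. Then $\#G\le1000K_X^3$ for every abelian $G\subset\operatorname{Bir}(X)$.*

As before, we replace $X$ by its canonical model.

**Proposition 4.1.** *If $q=0$, then $X$ has property $(T_{10})$.*

*Proof.* We have $p_g\ge2$. If $\dim\Phi_1(X)=1$, use Propositions 3.2 and 3.4. If $\dim\Phi_1(X)=3$, use Corollary 2.7.

Let $\dim\Phi_1(X)=2$, and take $\Lambda_1=\Lambda_2=|K|$, with $L\sim M+Z$. Then $C_0$ is a general fibre of the Stein factorization $X'\to W$ of $\Phi_1$. If $\xi\ge2$, Proposition 2.6 applies with $j=2$. So assume $\xi=1$. Then $g=2$ by Lemma 2.5, and Lemma 3.3 gives
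$$3v\le4\chi-6\le4p_g-10. \tag{4.1.1}$$
In particular $p_g\ge4$.

It suffices to find a pencil, pulled back from $W$, with $\ell=0$ and $H^0(L-F)\ne0$. Indeed, we then have $K_F\cdot C_0=1$ on $X^+$. So $F$ is a $(1,2)$-surface by Fact 1.3(3), and Proposition 3.2 applies.

*Case 1: $p_g=4$.* Then $v=2$. Since $L\cdot M^2\le v$, the canonical image is a quadric and $W$ is birational to it. A hyperplane section consisting of two lines gives $H^0(L-F-F')\neq0$, where $F$ and $F'$ come from rulings. Hence $a=1$, and $\ell=0$ by Lemma 3.1.

*Case 2: $p_g\ge5$.* Exceptional divisors meeting $C_0$ lie over the base locus of $|K|$, so they are components of $Z$. We have $Z\cdot C_0=E_\pi\cdot C_0=1$. So $Z$ has exactly one component $E$ dominating $W$. This divisor is birational to $W$ and has discrepancy $1$. Every nonzero section of $L$ vanishes along it to order exactly $1$.

Let $X_t\to X$ be a crepant terminalization. It has only isolated hypersurface singularities. If the centre of $E$ on $X_t$ were a point with maximal ideal $\mathfrak m$, then $R_1$ would inject into $\mathfrak m/\mathfrak m^2$, giving $p_g\le4$. So the centre is a curve. As the discrepancy is $1$, $E$ is generically the exceptional divisor of the blow-up of this curve.

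The ruling of $E$ defines a pencil on $W$, and hence a pencil $F$ on $X$. Ratios of canonical forms restrict to ratios of linear forms on the lines of this ruling. So $\dim R_1|_F\le2$, and $H^0(L-jF)\ne0$ for $j=\lceil p_g/2\rceil-1$. If $\ell>0$, then $v\ge ja$ and $a^2\ge2v$ give
$$v\ge2j^2\ge\tfrac12(p_g-2)^2>\tfrac13(4p_g-10),$$
contrary to (4.1.1). Hence $\ell=0$. ∎

For irregular 3-folds we use Theorem 5.1, whose proof depends only on §§1–2.

**Proposition 4.2.** *If $q>0$ and the Albanese map $\alpha:X\to A$ is surjective, then $\#G\le648v$.*

*Proof.* Here $q\le3$. Let $G_0\subset G$ be the subgroup acting on $A$ by translations. The group $G/G_0$ acts faithfully on $H_1(A,\mathbb Q)$. Each isotypic component has even dimension $2q_i$. The group acts on it through a cyclic group whose order $n_i$ satisfies $\varphi(n_i)\le2q_i$, so $n_i\le6^{q_i}$. Hence
$$[G:G_0]\le6^q .$$

For general $P\in\operatorname{Pic}^0(A)$, generic vanishing [Ha] gives
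$$\chi=\sum_i(-1)^ih^0(R^i\alpha_*\omega_X\otimes P).$$
By [Ko], $R^i\alpha_*\omega_X=0$ for $i>3-q$. When $q=1$ the fibres are connected and $R^2\alpha_*\omega_X=\mathcal O_A$. So the terms with $i\ge2$ vanish, and $h^0(\alpha_*\omega_X\otimes P)\ge\chi>0$.

Let $\beta:X\to A'=A/G_0$ be the induced map. By semicontinuity, some $G_0$-eigensheaf $\mathcal F$ of $\beta_*\omega_X$ has $H^0(\mathcal F\otimes P)\ne0$ for all $P\in\operatorname{Pic}^0(A')$.

For $d>1$ prime to $\#G$, let $X_d\to X$ be the pull-back of multiplication by $d$ on $A'$. This is a connected étale cover of degree $d^{2q}$, and $G_0$ acts on it. The subspace
$$V_d=\bigoplus_{P^{d}\cong\mathcal O}H^0(\mathcal F\otimes P)\subset H^0(K_{X_d})$$
has dimension at least $d^{2q}$ and lies in a single eigenspace. So it defines a $G_0$-invariant rational map $\phi_d$.

Since $V_d\subset V_{d'}$ when $d\mid d'$, the dimension $\nu\ge1$ of the image of $\phi_d$ is constant for sufficiently divisible $d$. Let $T_d$ be a component of a very general fibre. For all these $d$ we can choose the $T_d$ with the same image $T\subset X$.

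We show that $\beta$ contracts $T$. Let $P^d\cong\mathcal O$. The ratio of nonzero sections of $\mathcal F\otimes P$ and $\mathcal F$ is a rational section of $\beta^*P$, and it becomes a nonzero constant on $T_d$. Hence $P$ is trivial on a resolution of $T$. As $d$ varies, such $P$ are dense in $\operatorname{Pic}^0(A')$. So $\beta(T)$ is a point, and therefore $\nu\ge q$.

The stabilizer of $T_d$ in $G_0$ acts faithfully on $T_d$. Its order is at most $c_\nu\,K^{3-\nu}\cdot T_d$, with the following constants.

- If $\nu=3$, then $T_d$ is a point and $c_3=1$.
- If $\nu=2$, Lemma 2.5 gives $2g(T_d)-2\le3K\cdot T_d$. The bound for curves gives $c_2=18$.
- If $\nu=1$, then $q=1$ and $T_d$ is isomorphic to a general fibre of $\alpha$. Theorem 5.1 gives $c_1=100$.

A general fibre of $\phi_d$ is $G_0$-stable, so its canonical degree is at least $\#G_0/c_\nu$. The image of $\phi_d$ has degree at least $d^{2q}-\nu$. Intersecting $\nu$ general members of the moving part of $|V_d|$ with $K^{3-\nu}$, we get
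$$d^{2q}v\ge(d^{2q}-\nu)\,\#G_0/c_\nu .$$
Letting $d\to\infty$ gives $\#G_0\le c_\nu v$. Hence $\#G\le6^\nu c_\nu v\le648v$. ∎

*Proof of Theorem 4.0.* If $q=0$, apply Propositions 4.1 and 2.2. By Proposition 4.2 we may then assume that $\alpha$ is not surjective.

By Ueno's theorem [U, Theorem 10.9], the quotient of $\alpha(X)$ by the identity component of its stabilizer has positive dimension and is of general type. Stein factorization gives a $G$-equivariant fibration $X\to Y$ with $Y$ of general type.

If $\dim Y=3$, then $X$ is generically finite over a subvariety of general type of an abelian variety. So $\Phi_1$ is generically finite ([GH]; see also [Z, §2]). Corollary 2.7 and Proposition 2.2 give the bound.

If $\dim Y$ is $1$ or $2$, let $F$ be a general fibre. Kawamata's inequality [Z, Appendix] gives $v\ge3\operatorname{vol}(Y)\operatorname{vol}(F)$. The kernel of the action of $G$ on $Y$ acts faithfully on $F$. The bounds for curves and surfaces now give
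$$\#G\le6\cdot100\cdot\operatorname{vol}(Y)\operatorname{vol}(F)\le200v. \qquad∎$$

# Chapter II. Abelian automorphism groups of surfaces, and examples

## §5. The best linear bound for surfaces

**Theorem 5.1.** *Let $S$ be a minimal surface of general type. Then $\#G\le100K_S^2$ for every abelian $G\subset\operatorname{Aut}(S)$.*

*Proof.* By Proposition 2.2 it suffices to prove $(T_{10})$ for the canonical model. For a $(1,2)$-surface this follows from Fact 1.3(2) and Lemma 2.3, with $U=R_5$.

Otherwise take $\Lambda_1=|2K|$, which moves because $P_2=K^2+\chi(\mathcal O_S)\ge2$. By Fact 1.3(3) we have $\xi\ge2$. So Proposition 2.6 applies with $e=j=2$. ∎

## §6. Miscellaneous results

**Example 6.1.** Let $X$ be the double cover of $\mathbb P^3$ given by
$$z^2=x_0^{10}+x_1^{10}+x_2^{10}+x_3^{10}\quad\text{in }\mathbb P(1,1,1,1,5).$$
It is smooth, with $K_X=\mathcal O(1)$ and $K_X^3=2$. The diagonal group $(\mu_{10}^4\times\mu_2)/\mu_{10}$ acts faithfully and has order $2000$. So Theorem 4.0 is sharp, even for smooth 3-folds with ample canonical divisor.

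**Example 6.2.** The surface $z^2=y^5+x_0^{10}+x_1^{10}$ in $\mathbb P(1,1,2,5)$ is smooth, with $K$ ample and $K^2=1$. Its diagonal group has order $100$. So Theorem 5.1 is sharp.

**Example 6.3.** The 3-fold $z^2=y^6+x_0^{12}+x_1^{12}+x_2^{12}$ in $\mathbb P(1,1,1,2,6)$ has $K$ ample and $K^3=1$. Its only singularities are two terminal points of type $\frac12(1,1,1)$, and its diagonal group has order $1728$. So Theorem 4.0 fails without the Gorenstein hypothesis.

**Remark 6.4.** In any dimension $n$, Corollary 2.7 and Proposition 2.2 give $\#G\le(2n+4)^nK^n$ when the canonical map is generically finite. Equality holds for the double cover of $\mathbb P^n$ branched along the Fermat hypersurface of degree $2n+4$.

## References

- [Bo] E. Bombieri, Canonical models of surfaces of general type, *Publ. Math. IHÉS* 42 (1973).
- [BPS] M. Á. Barja, R. Pardini, L. Stoppino, Linear systems on irregular varieties, *J. Inst. Math. Jussieu* 19 (2020).
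- [Ca] J.-X. Cai, Abelian automorphism groups of 3-folds of general type, arXiv:alg-geom/9502013.
- [Cat] F. Catanese, Surfaces with $K^2=p_g=1$ and their period mapping, Lecture Notes in Math. 732 (1979).
- [CC] J. A. Chen, M. Chen, Explicit birational geometry of 3-folds and 4-folds of general type, III, *Compos. Math.* 151 (2015); arXiv:1302.0374.
- [CCZ] J. A. Chen, M. Chen, D.-Q. Zhang, The 5-canonical system on 3-folds of general type, *J. reine angew. Math.* 603 (2007).
- [Ci] C. Ciliberto, The bicanonical map for surfaces of general type, Proc. Sympos. Pure Math. 62, Part 1 (1997).
- [CP] S. Coughlan, R. Pignatelli, Simple fibrations in (1,2)-surfaces, arXiv:2207.06845.
- [CS] F. Catanese, M. Schneider, Polynomial bounds for abelian groups of automorphisms, *Compos. Math.* 97 (1995).
- [GH] P. Griffiths, J. Harris, Algebraic geometry and local differential geometry, *Ann. Sci. ENS* 12 (1979).
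- [Ha] C. Hacon, A derived category approach to generic vanishing, *J. reine angew. Math.* 575 (2004).
- [HL] Y. Hu, W. Liu, On effective bounds for abelian automorphisms of threefolds of general type, arXiv:2612.50568.
- [HMX] C. Hacon, J. McKernan, C. Xu, On the birational automorphisms of varieties of general type, *Ann. of Math.* 177 (2013).
- [Ko] J. Kollár, Higher direct images of dualizing sheaves I, *Ann. of Math.* 123 (1986).
- [LM] R. Lazarsfeld, M. Mustaţă, Convex bodies associated to linear series, *Ann. Sci. ENS* 42 (2009).
- [Mac] C. Maclachlan, Abelian groups of automorphisms of compact Riemann surfaces, *Proc. London Math. Soc.* 15 (1965).
- [Mi] Y. Miyaoka, The Chern classes and Kodaira dimension of a minimal variety, Adv. Stud. Pure Math. 10 (1987).
- [Mu] D. Mumford, Varieties defined by quadratic equations, in *Questions on Algebraic Varieties* (C.I.M.E., 1969).
- [Pa] R. Pardini, The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension, *Invent. Math.* 159 (2005).
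- [Re] I. Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces, *Ann. of Math.* 127 (1988).
- [Sa] F. Sakai, Weil divisors on normal surfaces, *Duke Math. J.* 51 (1984).
- [U] K. Ueno, *Classification Theory of Algebraic Varieties and Compact Complex Spaces*, Lecture Notes in Math. 439 (1975).
- [X1] G. Xiao, On abelian automorphism group of a surface of general type, *Invent. Math.* 102 (1990).
- [X2] G. Xiao, Linear bound for abelian automorphisms of varieties of general type, arXiv:alg-geom/9502025.
- [Z] D.-Q. Zhang, Small bound for birational automorphism groups of algebraic varieties (with an appendix by Y. Kawamata), *Math. Ann.* 339 (2007); arXiv:math/0609083.
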